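# The Degrees of Freedom of Interference Networks Collapse under Local Channel Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference alignment (IA) gives a degree of freedom (DoF) gain that grows linearly with the size of a network, provided that every transmitter knows every channel. In some small networks the same gain is available when each transmitter knows only its own outgoing links. We show that this fails in large networks. Consider a fast-fading network with $K\ge2$ receivers, any number of transmitters, and $M$ antennas per node. With perfect and even noncausal local knowledge, no code achieves more than $24M\log_2K$ DoF, whereas global knowledge gives $KM/2$ in the interference channel. Linear schemes, with any number of symbol extensions, stay below $2M$, and this constant is the best possible. We also determine the DoF region of the three-user interference channel with local knowledge, for arbitrary codes. Its sum DoF is $6M/5$.

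## I. Introduction

With $M$ antennas per node, IA achieves $KM/2$ DoF in the $K$-user interference channel [1]. It achieves $JKM/(J+K-1)$ DoF in the X network with $J$ transmitters and $K$ receivers [2], [3]. These results assume global channel state information at the transmitters (CSIT). In a reciprocal system, a transmitter can measure its own outgoing links, but all other links must be reported to it. It is therefore important to know how much of the gain survives with *local* CSIT.

For two receivers, all of it survives. Li and Jafarkhani [4] achieved the maximum DoF gain $8/3$ of the double-antenna $2\times2$ X channel, together with a diversity gain of 2, by letting each transmitter invert its own cross channel. They extended the method to two-cell networks. Lee, Tandon and Heath [5] used local CSIT to achieve $2J/(J+1)$ DoF in the single-antenna $J\times2$ X channel and $6/5$ DoF in the three-user interference channel. One may ask whether better local schemes make the DoF grow linearly in larger networks. To our knowledge, no converse below the global-CSIT values has been available for this model.

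This paper answers the question in the negative. Our contributions are as follows.

1. For arbitrary codes, the DoF gain with local CSIT is at most $24M\log_2K$. Hence the DoF per user of the interference channel tends to zero, instead of staying at $M/2$.
2. Every linear scheme with local CSIT has symbol rate below $2M$. Channel inversion towards only two receivers approaches this value.
3. We find the exact DoF region of the three-user interference channel with local CSIT.
4. If transmitters pool their knowledge within clusters, a DoF gain linear in $K$ requires clusters of size $\Omega(K/\log K)$.

Other restrictions on CSIT have been studied. Davoodi and Jafar [6] proved a collapse of the DoF when all CSIT has finite precision. Their argument does not apply directly here, since every link is known exactly to the transmitter that drives it. We borrow their idea of examining two inputs with the same image, and our Lemma 3 is a form of their inequality.

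The dimension counts in [7], [8] limit beamforming with global CSIT, and [9] studies incomplete CSIT. These three papers exclude symbol extensions, which we allow. Delayed knowledge of all links, as in [10], is a different model.

Section II gives the model and reviews the known schemes. Section III presents the theorems, and Section IV applies them to cellular networks and CSIT sharing. Section V concludes. The proofs are in the appendices.

**Notations:** Logarithms are binary. We write $H$, $h$ and $I$ for entropy, differential entropy and mutual information. Channel matrices are in boldface.

## II. Channel Model and Previous Alignment with Local CSIT

There are $J$ transmitters and $K$ receivers, each with $M$ antennas. In slot $t\in\{1,\dots,T\}$, Receiver $i$ observes
$$Y_i(t)=\sum_{j=1}^J\mathbf H_{ij}(t)X_j(t)+Z_i(t).$$
All channel and noise entries are i.i.d. $\mathcal{CN}(0,1)$ across links and slots. We stack the slots, so that $X_j\in\mathbb C^{MT}$ and $\mathbf H_{ij}$ is block diagonal. Any matrix with the distribution of $\mathbf H_{ij}$ is called a *fading matrix*.

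Let $\Theta_j=(\mathbf H_{1j},\dots,\mathbf H_{Kj})$ and $\Theta=(\Theta_1,\dots,\Theta_J)$. Transmitter $j$ has an independent uniform message $W_{ij}$ for each Receiver $i$, and $R_j$ denotes the total rate of its messages. *Local CSIT* means that $X_j$ is a function of $W_{1j},\dots,W_{Kj}$ and $\Theta_j$. We require $\mathbb E\|X_j\|^2\le TP$. The receivers know $\Theta$.

Rates are achievable if the average error probability can be made to vanish as $T\to\infty$. The DoF gain is the limit superior of the sum capacity divided by $\log P$. The interference channel is the case in which $J=K$ and only the messages $W_{jj}$ are present.

A *linear scheme* sends $X_j=\sum_i\mathbf V_{ij}(\Theta_j)s_{ij}$, where $s_{ij}\in\mathbb R^{m_{ij}}$ and the complex precoders $\mathbf V_{ij}$ are arbitrary Borel functions. Using real symbols includes schemes that conjugate their symbols, such as Alamouti codes. The scheme is *feasible* at $\Theta$ if the noiseless output of each receiver determines its desired symbols. Its *symbol rate* is $\sum_{i,j}m_{ij}/(2T)$.

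We recall two inversion schemes in the manner of [4], [5]. Their symbols are vectors in $\mathbb C^M$.

*Two receivers.* Let $T=J+1$ and $X_j(t)=\mathbf H_{2j}(t)^{-1}s_{1j}+\mathbf H_{1j}(t)^{-1}s_{2j}$. Receiver 1 has $J+1$ vector equations in the unknowns $s_{11},\dots,s_{1J}$ and $\sum_js_{2j}$. Receiver 2 is symmetric. The symbol rate is $2JM/(J+1)$.

*Three users.* Let $T=5$ and $X_j(t)=\sum_{i\ne j}\mathbf H_{ij}(t)^{-1}s_j^{(i)}$. Receiver 1 has five vector equations in
$$s_2^{(1)}+s_3^{(1)},\quad s_1^{(2)},\quad s_1^{(3)},\quad s_2^{(3)},\quad s_3^{(2)}.$$
The other receivers are symmetric. The symbol rate is $6M/5$.

In both schemes, one unknown has identity coefficients, and the other coefficients range freely over invertible matrices. The systems are thus invertible almost surely. To meet the power constraint, a transmitter stays silent whenever an inverse exceeds a large threshold. The resulting loss of DoF vanishes as the threshold grows.

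## III. The Maximum DoF Gain with Local CSIT

### A. Arbitrary codes

**Theorem 1.** *For every $J$ and every $K\ge2$, the DoF gain of the X network with local CSIT is at most $24M\log_2K$. In particular, this holds for the $K$-user interference channel.*

*Proof:* See Appendix B.

To see why, switch on the transmitters one at a time. Suppose that a fraction $r$ of the signal space is still free at each receiver. The occupied spaces are independent of the next transmitter's channels, so that transmitter can hide a signal at only about $1/r$ receivers. A signal carrying $d$ DoF therefore shrinks the free space at a typical receiver by a factor $e^{-\Omega(d/M)}$. After $O(M\log K)$ DoF, the free space of all receivers together is $O(M)$. The proof makes this argument valid for nonlinear codes that use slots and power levels unevenly. We have not optimized the constant.

### B. Linear schemes

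**Theorem 2.** *For every $J$, $K$ and $T$, a linear scheme with local CSIT that is feasible with positive probability has symbol rate less than $2M$.*

*Proof:* See Appendix C.

The first scheme of Section II shows that $2M$ cannot be replaced by a smaller constant. The idea of the proof is to choose a generic zero-forcing vector at each receiver. Alignment forces these vectors to carry information about every transmitter. The transmitters are independent, so these amounts of information add up, and the vectors have limited room to hold them.

### C. Three users

**Theorem 3.** *For arbitrary codes, the DoF region of the three-user interference channel with local CSIT consists of the nonnegative triples with*
$$2(d_1+d_2+d_3)-d_k\le2M,\qquad k=1,2,3.$$
*Its sum DoF is $6M/5$.*

*Proof:* See Appendix D.

Thus the value $6/5$ achieved in [5] is optimal. Averaging over triples of users bounds the $K$-user interference channel by $2KM/5$. Local CSIT is therefore strictly worse than global CSIT for every $K\ge3$.

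## IV. Cellular Networks and CSIT Sharing

An uplink with $K\ge2$ cells and $U$ users per cell is an X network in which some messages are absent. With global CSIT, alignment approaches $M$ DoF per cell as $U$ grows [2], [11]. With local CSIT, Theorem 1 limits the whole network to $24M\log_2K$ DoF. By Theorem 2, the best linear symbol rate lies between $2UM/(U+1)$ and $2M$. The lower value is obtained by running the inversion scheme in two cells and silencing the rest.

We next allow transmitters to exchange their measurements.

**Corollary 1.** *Partition the transmitters of the $K$-user interference channel into clusters of size at most $c$, where $2\le c\le K$. Let each transmitter know the outgoing links of its whole cluster. For the best partition, the DoF gain lies between $cM/2$ and $24cM\log_2K$.*

*Proof:* For the lower bound, run the scheme of [1] in one cluster of size $c$. For the upper bound, merge each cluster into one transmitter and add antennas until every node has $cM$. This cannot reduce the DoF, and Theorem 1 applies. ∎

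## V. Conclusions

The linear growth of the DoF gain promised by IA depends on knowledge of other transmitters' channels. With local CSIT, the gain is at most logarithmic for arbitrary codes and bounded for linear schemes.

Two questions remain open. We do not know whether nonlinear codes can exceed $2M$, so the logarithm in Theorem 1 may be unnecessary. Our proofs also use fresh fading in every slot, and do not cover channels that stay constant over a block.

## Appendix A: Three Lemmas

For large $P$, put
$$L=\lceil\sqrt{\log P}\rceil,\qquad Q=\lceil P^{1/(2L)}\rceil,\qquad\lambda=2M\log Q.$$
Then $\lambda=O(L)$ and $\lambda L=M\log P+O(L)$.

A *level vector* is an $s\in\mathbb Z_{\ge0}^T$, and $|s|=\sum_ts_t$. Inequalities and the maximum $\vee$ are taken slotwise. We also use $0$ and $L$ for constant level vectors. For $x\in\mathbb C^{MT}$ let
$$[x]_s=\big(\lfloor x(t)/Q^{s_t}\rfloor\big)_{t\le T},$$
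where real and imaginary parts are rounded separately. *Digit* $(t,l)$ of $x$ is $\lfloor x(t)/Q^l\rfloor\bmod Q$, which takes $2^\lambda$ values. For $a\le s$, knowing $[x]_a$ is equivalent to knowing $[x]_s$ and the digits with $a_t\le l<s_t$. The norm $\|\cdot\|_\infty$ is taken over real coordinates.

We write $A\lesssim B$ if $A\le B+T\cdot o(\log P)$, uniformly over codes. Each elementary estimate below has error $O(TL)$, and at most $O(\log L)$ of them are added. Constants depend only on $J,K,M$. We take $T$ large enough that Fano terms are $O(T)$. We use three facts.

**(F1)** If $\sum_t\mathbb E\log(1+Q^{-s_t}\|x(t)-y(t)\|)=O(T)$, where $s$ may be random, then $H([x]_s\mid y,s)=O(T)$. In particular, $H([x]_L)=O(T)$ when $x$ is a codeword or a sum of received terms $\mathbf H_{ij}X_j$.

**(F2)** A random level vector with $\mathbb E|s|=O(TL)$ has entropy $O(T\log L)$.

Both follow from $H(\zeta)\le2\mathbb E\log(1+|\zeta|)+O(1)$ for an integer-valued $\zeta$.

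**(F3)** If $N=\sum_{j'\in\mathcal J}\mathbf H_{ij'}X_{j'}$ and $j\in\mathcal J$, then $H(W_{ij}\mid[N]_0,\Theta)\lesssim0$.

Indeed, $W_{ij}$ is decodable from $(N+Z_i,\Theta)$, because the omitted signals can be simulated. Moreover, $I(W_{ij};N+Z_i\mid[N]_0,\Theta)\le h(N+Z_i\mid[N]_0)-h(Z_i)=O(T)$.

The *level of $\Delta$ above $a$* is the least level vector $\sigma\ge a$ with $\|\Delta(t)\|_\infty\le Q^{\sigma_t}$ for all $t$.

**Lemma 1.** *Let $\mathbf G_1,\dots,\mathbf G_k$ be independent fading matrices, $k\le K$. Let $\Delta$ be any random vector, with level $\sigma$ above a fixed $a$. Suppose that $B$ determines $\sigma$, $[\Delta]_a$, and vectors $y_i$ with $\|\mathbf G_i(t)\Delta(t)-y_i(t)\|_\infty\le2Q^{a_t}$. Then*
$$I(\mathbf G_1,\dots,\mathbf G_k;B)\gtrsim k\lambda\,\mathbb E(|\sigma|-|a|).$$

*Proof:* Suppose that $\sigma_t\ge a_t+2$. The vector $\hat\Delta=Q^{a_t}[\Delta]_a(t)$ has norm at least $Q^{\sigma_t-1}/2$. So $B$ determines the unit vector $e=\hat\Delta/\|\hat\Delta\|$ and an estimate of $\mathbf G_i(t)e$ with error $O\big((1+\|\mathbf G_i(t)\|)Q^{a_t+1-\sigma_t}\big)$.

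Write $\mathbf G_i(t)$ in an orthonormal input basis that starts with $e$. Subtract the estimate from the first column, and multiply that column by $Q^{\sigma_t-a_t-1}$. If $\sigma_t\le a_t+1$, do nothing. The resulting matrix has bounded second moment, so
$$h(\mathbf G_i(t)\mid B)\le O(1)-\lambda\,\mathbb E(\sigma_t-a_t-1).$$
Summing over $i$ and $t$ proves the lemma. ∎

The next lemma is the main step. It shows that a signal cannot hide at many receivers behind interference that is independent of its channels.

**Lemma 2.** *Let $U$ determine independent fading matrices $\mathbf G_1,\dots,\mathbf G_K$. Let $X$ be jointly distributed with $U$, with $\mathbb E\|X\|^2\le TP$. Let the pairs $(N_i,\Omega_i)$, $i\le K$, be independent of each other and of $(X,U)$. Suppose that $\rho\ge8$ and $a\le L$ satisfy*
$$\sum_iH([N_i]_a\mid[N_i]_s,\Omega_i)\le(K-\rho)\lambda(|s|-|a|)\quad\text{for all }a\le s\le L.\tag{1}$$
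*Then, with $O_i=[\mathbf G_iX+N_i]_0$,*
$$\sum_iI(X;O_i\mid U,\Omega_i)\gtrsim\frac\rho{12}H([X]_a\mid U).$$

*Proof:* For a random level vector $S\ge a$, write $\ell(S)=\lambda\mathbb E(|S|-|a|)$.

*Step 1: Sample the receivers.* Order the digits $(t,l)$ with $a_t\le l<L$ so that higher digits come first within each slot. Let $p_i(t,l)$ be the conditional probability of the realized digit $(t,l)$ of $N_i$, given $\Omega_i$, $[N_i]_L$ and the earlier digits. Put
$$\beta_i(t,l)=\max\{0,1+\lambda^{-1}\log p_i(t,l)\},\qquad B_i(t,y)=\sum_{l=a_t}^{a_t+y-1}\beta_i(t,l).$$
We claim that some distribution on such orders gives
$$\mathbb E\sum_iB_i(t,y)\ge\rho y\qquad\text{for all }t\text{ and }1\le y\le L-a_t.\tag{2}$$

We use the greedy argument for submodular functions [12]. Given weights $\omega(t,y)\ge0$, let $w(t,l)=\sum_{y>l-a_t}\omega(t,y)$. Order the digits by nondecreasing $w$, breaking ties by decreasing $l$. Each set $\{w>\theta\}$ is a final segment of the form $\{a_t\le l<s_t\}$. By (1) and the chain rule, the expected total of $\sum_i\beta_i$ over this segment is at least $\rho(|s|-|a|)$. Integrating over $\theta\ge0$ proves the $\omega$-weighted sum of the inequalities (2). The minimax theorem now gives (2).

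Draw an order from this distribution independently for each $i$, and include it in $\Omega_i$. Let $\mathcal I$ contain each $i$ independently with probability $8/\rho$, and put $B=\sum_{i\in\mathcal I}B_i$. Then $B(t,y)/y$ is a sum of independent $[0,1]$-valued variables with mean at least 8. The Chernoff bound gives
$$\Pr\{B(t,y)<2y\}\le16e^{-6}<1/25.$$
If $2y-B(t,y)=g>0$, then $B(t,y')<2y'$ for all integers $y'\in(y-g/2,y]$. There are at least $g/2$ such integers, and they are positive. Hence, for $n\le L-a_t$,
$$\mathbb E\max_{0\le y\le n}\big(2y-B(t,y)\big)\le2n/25.\tag{3}$$

*Step 2: Confusable inputs differ in few digits.* Let $S$, with $a\le S\le L$, be generated from $(X,U)$ and independent randomness. Write $\Omega=(\Omega_i)_i$ and $N=(N_i)_i$, and put
$$A=(U,S,[X]_S,\mathcal I,\Omega,O_{\mathcal I}).$$
Draw $(X',N')$ from the conditional law of $(X,N)$ given $A$, conditionally independently of everything else. Let $\sigma$ be the level of $\Delta=X-X'$ above $a$. Since $[X]_S=[X']_S$, we have $\sigma\le S$. We claim that
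$$\ell(\sigma)\lesssim\tfrac2{25}\ell(S).\tag{4}$$

Put $y_t=\sigma_t-a_t$. For $i\in\mathcal I$ we have $\|\mathbf G_i\Delta-(N_i'-N_i)\|_\infty<1$. The fading matrices are independent of $(\mathcal I,\Omega,N)$. Applying Lemma 1 conditionally on these variables gives
$$\lambda\,\mathbb E\Big[|\mathcal I|\sum_ty_t\Big]\lesssim H\big(\sigma,[\Delta]_a,([N_i']_a)_{i\in\mathcal I}\mid\mathcal I,\Omega,N\big).\tag{5}$$

We bound the right side by describing its arguments in turn.

- By (F2), the entropy of $\sigma$ is negligible.
- Given $\sigma$, describing $[\Delta]_a$ takes $\ell(\sigma)+O(T)$ bits on average.
- By (F1), the entropy of $[N_i']_\sigma$ given $(N_i,\sigma)$ is negligible for $i\in\mathcal I$.
- Encode the remaining digits of $N_i'$ in the order stored in $\Omega_i$. Use the equal mixture of the uniform law and the conditional law from Step 1. All earlier digits are known at each stage. Digit $(t,l)$ costs at most $\lambda(1-\beta_i'(t,l))+1$ bits, where primes denote evaluation at $N'$.

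Substituting into (5) gives $\lambda\mathbb E\sum_tB'(t,y_t)\lesssim\ell(\sigma)$. Therefore
$$\ell(\sigma)\lesssim\lambda\,\mathbb E\sum_t\big(2y_t-B'(t,y_t)\big).$$
The pair $(S,B')$ has the same law as $(S,B)$, so $S$ and $B'$ are independent. Since $y_t\le S_t-a_t$, inequality (3) gives (4).

*Step 3: The sampled receivers reveal most of $X$.* Let $n=\lceil\log L\rceil$. For $k\ge0$ define
$$g_k=\inf_S\big\{H([X]_S\mid U,S)+2^{-k}\ell(S)\big\},$$
where $S$ ranges over all random level vectors with $a\le S\le L$ that are jointly distributed with $(X,U)$. For $1\le k\le n$, generate from $(X,U)$ a vector $S_k$ attaining $g_k$ within one bit. By (F2), $S_0=a$ attains $g_0$ up to a negligible error. Put $\tilde X_k=(S_k,[X]_{S_k})$.

Using $S_k$ as a competitor for $g_{k+1}$ gives $g_{k+1}\le g_k+1-2^{-k-1}\ell(S_k)$. Hence
$$\sum_{k=1}^n2^{-k}\ell(S_k)\lesssim2g_1\le2H([X]_a\mid U).\tag{6}$$
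Using $S=L$ as a competitor for $g_n$ gives $H(\tilde X_n\mid U)\lesssim0$.

Now apply Step 2 with $S=S_k$, obtaining $A$, $X'$ and $\sigma$. Compare $S_{k-1}$ with the competitor $S^+=S_{k-1}\vee\sigma$. Since $\ell(S^+)\le\ell(S_{k-1})+\ell(\sigma)$,
$$H([X]_{S_{k-1}}\mid U,S_{k-1})-H([X]_{S^+}\mid U,S^+)\lesssim2^{1-k}\ell(\sigma).$$
Given the level vectors, $[X]_{S^+}$ is a function of $[X]_{S_{k-1}}$ and also of $[X]_\sigma$. By (F2), it follows that
$$H(\tilde X_{k-1}\mid U,\sigma,[X]_\sigma)\lesssim2^{1-k}\ell(\sigma).$$
By (F1) and (F2), $H(\sigma,[X]_\sigma\mid X')\lesssim0$. Together with (4), this gives
$$H(\tilde X_{k-1}\mid A)=H(\tilde X_{k-1}\mid A,X')\lesssim\tfrac4{25}2^{-k}\ell(S_k).$$
Here $A=(\tilde X_k,U,\mathcal I,\Omega,O_{\mathcal I})$. The chain rule and (6) therefore yield
$$H([X]_a\mid U,\mathcal I,\Omega,O_{\mathcal I})\lesssim\tfrac8{25}H([X]_a\mid U).$$

Finally, the $O_i$ are independent given $(X,U,\Omega)$. Thus
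$$\tfrac{17}{25}H([X]_a\mid U)\lesssim I(X;O_{\mathcal I}\mid U,\mathcal I,\Omega)\le\frac8\rho\sum_iI(X;O_i\mid U,\Omega_i).$$
Since $17/200>1/12$, the lemma follows. ∎

**Lemma 3.** *Let a fading matrix $\mathbf G$ be independent of $(x,y,U)$. Let $\mathbf F$ be a block-diagonal function of $U$. Suppose that $\sum_t\mathbb E\log(1+\|\mathbf F(t)\|)=O(T)$ and $\sum_t\mathbb E\log(1+\|x(t)\|+\|y(t)\|)=O(T\log P)$. Then*
$$H([y+\mathbf Gx]_0\mid U,\mathbf G)\gtrsim H([y+\mathbf Fx]_0\mid U).$$

*Proof:* Let $O=[y+\mathbf Fx]_0$. Represent $(x,y)$ as a function of $(O,U)$ and a seed independent of $(O,U,\mathbf G)$. Including the seed in $U$ preserves the right side and cannot increase the left side. We may thus assume that $(O,U)$ determines $(x,y)$.

Let $O'$ be a conditionally independent copy of $O$ given $A=(U,\mathbf G,[y+\mathbf Gx]_0)$, with corresponding inputs $(x',y')$. Let $\sigma$ be the level of $\Delta=x-x'$ above $0$, so that $\mathbb E|\sigma|=O(TL)$. Since $\|\mathbf G\Delta-(y'-y)\|_\infty<1$, Lemma 1 gives
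$$I(\mathbf G;O'\mid O,U)\gtrsim\lambda\mathbb E|\sigma|.$$
On the other hand, $O'-O=(\mathbf G-\mathbf F)\Delta$ up to bounded entries. So (F1) and (F2) give $H(O'\mid O,U)\lesssim\lambda\mathbb E|\sigma|$. Consequently $H(O\mid A)=H(O'\mid O,U,\mathbf G)\lesssim0$. Since $H(O\mid U)=H(O\mid U,\mathbf G)$, the lemma follows. ∎

## Appendix B: Proof of Theorem 1

For $K\le8$ the trivial bound $KM$ suffices. Let $K>8$ and $m=\lceil\log K\rceil$. Put $N_{ij}=\sum_{j'\le j}\mathbf H_{ij'}X_{j'}$, with $N_{i0}=0$. Define
$$f_j(s)=\sum_iH([N_{ij}]_0\mid[N_{ij}]_s,\Theta),\qquad\Psi_j(\rho)=\max_{0\le s\le L}\big\{f_j(s)-(K-\rho)\lambda|s|\big\}.$$
Each digit carries at most $\lambda$ bits, so
$$0\le\Psi_j(\rho)\le\rho\lambda LT.\tag{7}$$
For the same reason, $s=L$ is a maximizer when $\rho\ge K$.

Fix $j$ and write $X=X_j$. For a level vector $b\le L$, put
$$e(b)=H([X]_b\mid\Theta),\qquad\delta(b)=\sum_iI(X;[N_{ij}]_0\mid[X]_b,\Theta).$$
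With all terms conditioned on $\Theta$, we have
$$\begin{aligned}H([N_{ij}]_0\mid[N_{ij}]_b)&\ge H([N_{ij}]_0\mid[X]_b)-H([N_{ij}]_b\mid[X]_b)\\&\gtrsim I(X;[N_{ij}]_0\mid[X]_b)+H([N_{i,j-1}]_0)-H([N_{i,j-1}]_b).\end{aligned}$$
The second line uses (F1) and the independence of $X$ and $N_{i,j-1}$ given $\Theta$. Summing over $i$ gives $f_j(b)-f_{j-1}(b)\gtrsim\delta(b)$.

For $3\le k\le m$, let $s^k$ attain $\Psi_{j-1}(2^k)$, taking $s^m=L$. Then
$$\delta(s^k)\lesssim\Psi_j(2^k)-\Psi_{j-1}(2^k).\tag{8}$$

We now bound $R_j$ in terms of the $\delta(s^k)$. By (F3),
$$\delta(s^3)\gtrsim\sum_iH(W_{ij}\mid[X]_{s^3},\Theta)\ge TR_j-e(s^3).\tag{9}$$

For $3\le k<m$, apply Lemma 2 with $\rho=2^k$, $a=s^k$, $\mathbf G_i=\mathbf H_{ij}$ and $U=(\Theta_j,[X]_{s^{k+1}})$. Let $(N_i,\Omega_i)$ be a copy of $(N_{i,j-1},(\Theta_1,\dots,\Theta_{j-1}))$, drawn independently for each $i$. The maximality of $s^k$ gives (1).

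Because the CSIT is local, $(X,\Theta_j)$ is independent of the signals and channels of the earlier transmitters. Passing to these copies therefore changes none of the terms of $\delta(s^{k+1})$. We obtain
$$\delta(s^{k+1})\gtrsim\frac{2^k}{12}H([X]_{s^k}\mid[X]_{s^{k+1}},\Theta)\ge\frac{2^k}{12}\big(e(s^k)-e(s^{k+1})\big).\tag{10}$$

Since $e(L)\lesssim0$, inequalities (9) and (10) give
$$TR_j\lesssim\delta(s^3)+\sum_{k=4}^m\frac{24}{2^k}\delta(s^k).$$
Insert (8) and sum over $j$. The sums telescope, and (7) yields
$$T\sum_jR_j\lesssim\big(8+24(m-3)\big)\lambda LT.$$
Finally, $8+24(m-3)\le24\log K$ and $\lambda L=M\log P+o(\log P)$. ∎

## Appendix C: Proof of Theorem 2

Stack each signal with its conjugate. This gives a complex-linear scheme with $m_{ij}$ complex symbols over $2T$ slots, whose channels are $\mathbf H_{ij}(t)$ and $\overline{\mathbf H_{ij}(t)}$. Feasibility is preserved. These channel entries are almost surely algebraically independent over any fixed countable field. From now on, $T$ denotes the doubled length, and we must show that $\sum m_{ij}<2MT$.

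For a countable field $F\subset\mathbb C$ and finite tuples $a,b$, let $\mathsf D(a\mid b)$ be the transcendence degree of $F(a,b)$ over $F(b)$. It obeys the chain rule and cannot increase under further conditioning. Define $\mathsf I(a;b\mid c)=\mathsf D(a\mid c)-\mathsf D(a\mid b,c)$. Tuples are called *independent* if their degrees add. For independent $b_j$, we have $\sum_j\mathsf I(a;b_j)\le\mathsf I(a;(b_j)_j)$.

We use the following standard fact [13]. Let $F'\subset\mathbb C$ be a field and $y\in\mathbb C^n$. The vectors $\partial y$, where $\partial$ ranges over the derivations of $\mathbb C$ vanishing on $F'$, form a linear space defined over $F'(y)$. Its dimension is the transcendence degree of $F'(y)$ over $F'$.

For a set $S$ of slots, $x[S]$ denotes the restriction of $x$ to $S$. Orthogonality refers to the bilinear form $x^{\mathsf T}y$.

*Step 1: Choose an independent realization.* Let $\xi_j$ consist of $\Theta_j$ and the precoders of Transmitter $j$. The $\xi_j$ are stochastically independent. Take further i.i.d. copies of $\xi=(\xi_j)_j$. Let $F_n$ be the field generated by the first $n$ copies, and let $F=\bigcup_nF_n$.

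Replacing $\xi_1,\dots,\xi_{j-1}$ by their counterparts in copy $n+1$ shows that
$$\mathbb E\operatorname{trdeg}\big(\xi_j\,/\,F_n(\xi_1,\dots,\xi_{j-1})\big)\ge\mathbb E\operatorname{trdeg}(\xi_j\,/\,F_{n+1}).$$
Letting $n\to\infty$ gives $\mathbb E\,\mathsf D(\xi_j\mid\xi_1,\dots,\xi_{j-1})\ge\mathbb E\,\mathsf D(\xi_j)$. Hence the $\xi_j$ are almost surely independent over $F$.

If the theorem fails, there is thus a feasible realization with $\sum m_{ij}\ge2MT$ in which the $\xi_j$ are independent and the channel entries are algebraically independent over $F$. Among all such collections of matrices, fix one with the least $T\ge1$.

*Step 2: Choose generic receive vectors.* By feasibility, there are matrices $\mathbf U_{ij}$ over $F(\xi)$ such that $\mathbf U_{ij}^{\mathsf T}\mathbf H_{ij'}\mathbf V_{i'j'}$ is the identity if $(i',j')=(i,j)$ and zero otherwise. Let $\mathbf U_i=[\mathbf U_{i1}\cdots\mathbf U_{iJ}]$. We claim that
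$$r(S):=\sum_i\operatorname{rank}\mathbf U_i[S]\ge2M|S|\quad\text{for every }S.\tag{11}$$

This holds for the set of all slots. Suppose that it fails for a proper subset $S$. For each $i$, choose a set of coordinates onto which $\ker\mathbf U_i[S]$ projects bijectively, and keep only the corresponding desired symbols. They can be decoded without the slots in $S$. Deleting these slots leaves $\sum m_{ij}-r(S)>2M(T-|S|)$ symbols, and it preserves both independence properties. This contradicts the minimality of $T$.

Let $n_i=\sum_j\mathbf U_{ij}w_{ij}$, where the entries of all vectors $w_{ij}$ are algebraically independent over $F(\xi)$. Then
$$n_i^{\mathsf T}\mathbf H_{ij}\mathbf V_{ij}=w_{ij}^{\mathsf T},\qquad n_i^{\mathsf T}\mathbf H_{ij}\mathbf V_{i'j}=0\quad(i'\ne i).\tag{12}$$
Define
$$\eta(S)=\sum_i\mathsf D(n_i[S]),\quad\alpha_j(S)=\sum_i\mathsf I(n_i[S];\xi_j,w_{ij}),\quad\gamma_j(S)=\sum_i\mathsf I(n_i[S];\xi_j).$$
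Since $\sum_i\mathsf D(n_i[S]\mid\xi)=r(S)$, independence and (11) give
$$\sum_j\alpha_j(S)\le\eta(S),\qquad0\le\sum_j\gamma_j(S)\le\eta(S)-2M|S|.\tag{13}$$

We split the slots as in the principal partition of [12]. Starting from $B_0=\emptyset$, let $B_k\supsetneq B_{k-1}$ minimize
$$\frac{\eta(B)-\eta(B_{k-1})}{M|B\setminus B_{k-1}|}$$
over $B\supsetneq B_{k-1}$, until all slots are used. Call the minimum $\rho_k$, and put $E_k=B_k\setminus B_{k-1}$ and $q_k=\lfloor\rho_k\rfloor$. We have $\rho_1\ge2$ by (13). Also $\rho_k\le\rho_{k+1}$, since $B_{k+1}$ was a candidate at stage $k$.

*Step 3: Bound one transmitter on one layer.* Fix $j$. Replace the pairs $(n_i,w_{ij})$, $i\le K$, by conjugates over $F(\xi_j)$ that are independent over $F(\xi_j)$. This preserves (12) for this $j$, as well as $\eta$, $\alpha_j$ and $\gamma_j$. Write $n=(n_i)_i$ and $c_{jk}=\mathsf I(\Theta_j[E_k];n[B_k])$. Channels in different slots are independent, and the $n_i$ are now independent given $\xi_j$. Hence
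$$\sum_{k'\le k}c_{jk'}\le\mathsf I(\xi_j;n[B_k])\le\gamma_j(B_k).\tag{14}$$

Let $\mathcal V$ be the span of the columns of all precoders of Transmitter $j$, and let
$$\mathcal V_k=\{x[E_k]:x\in\mathcal V,\ x\text{ vanishes outside }B_k\}.$$
By feasibility, $\sum_k\dim\mathcal V_k=\dim\mathcal V=\sum_im_{ij}$. Put $a_{jk}=\alpha_j(B_k)-\alpha_j(B_{k-1})$. We claim that
$$\dim\mathcal V_k\le\frac{a_{jk}}{q_k}+\frac{c_{jk}}{\rho_k}.\tag{15}$$

Write $q=q_k$ and $\rho=\rho_k$. Let $\mathcal T_i$ consist of the vectors $\partial n_i[E_k]$ with $\partial$ vanishing on $F(n_i[B_{k-1}])$. This space is defined over $F(n[B_k])$. By the choice of $\rho$,
$$\sum_i\dim\mathcal T_i[S]\ge\rho M|S|\qquad\text{for }S\subseteq E_k.\tag{16}$$
Let $\mathcal T_i'\subseteq\mathcal T_i$ be obtained by also requiring $\partial$ to vanish on $(\xi_j,w_{ij})$. The codimensions of the $\mathcal T_i'$ in the $\mathcal T_i$ sum to $a_{jk}$. Differentiating (12) shows that $\mathcal T_i'$ is orthogonal to $\mathbf H_{ij}\mathcal V_k$.

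For $x=(x^{(0)},\dots,x^{(q-1)})\in\mathcal V_k^q$, put $x_i=\sum_bi^bx^{(b)}$ and $u_i=\mathbf H_{ij}x_i$. The tuples $x$ with $u_i\perp\mathcal T_i$ for all $i$ form a linear space, whose dimension $e$ satisfies
$$e\ge q\dim\mathcal V_k-a_{jk}.\tag{17}$$
Choose $x$ in this space with $\mathsf D(x\mid\Theta_j,n[B_k])\ge e$. Let $S$ be the set of slots in which $x$ is nonzero. Then $e\le qM|S|$, and
$$\mathsf D(x,\Theta_j[S]\mid n[B_k])\ge KM^2|S|-c_{jk}+e.\tag{18}$$

We bound the same quantity from above. Each $u_i$ is supported on $S$ and orthogonal to $\mathcal T_i$. So (16) gives $\mathsf D((u_i)_i\mid n[B_k])\le(K-\rho)M|S|$.

Consider a slot $t\in S$ in which exactly $z$ of the vectors $x_i(t)$ vanish. These vectors are values of a nonzero polynomial of degree less than $q$. Hence $z<q$ and $\mathsf D(x(t))\le(q-z)M$. Given $x(t)$ and the $u_i$, each of the other $K-z$ matrices $\mathbf H_{ij}(t)$ satisfies $M$ independent linear equations. The slot thus contributes at most
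$$(q-z)M+KM^2-(K-z)M=KM^2-(K-q)M.$$
Comparing the total with (18), we get
$$e\le c_{jk}-(\rho-q)M|S|\le c_{jk}-(\rho-q)e/q.$$
So $e\le qc_{jk}/\rho$, and (17) gives (15).

*Step 4: Sum over transmitters and layers.* By (13) and (14), for every $k$,
$$\sum_{k'\le k}\sum_ja_{jk'}\le M\sum_{k'\le k}\rho_{k'}|E_{k'}|,\qquad\sum_{k'\le k}\sum_jc_{jk'}\le M\sum_{k'\le k}(\rho_{k'}-2)|E_{k'}|.$$
The weights $1/q_k$ and $1/\rho_k$ are nonincreasing. Summing (15) by parts therefore gives
$$\sum_{i,j}m_{ij}\le M\sum_k|E_k|\Big(\frac{\rho_k}{q_k}+1-\frac2{\rho_k}\Big).$$
Since $\rho_k<q_k+1\le2q_k$, we have $\rho_k/q_k<1+1/q_k<1+2/\rho_k$. Every bracket is thus less than 2, so $\sum m_{ij}<2MT$. This is a contradiction. ∎

## Appendix D: Proof of Theorem 3

The nonzero vertices of the stated region are the three single-user points and $(2M/5,2M/5,2M/5)$. Section II and time sharing prove achievability.

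For the converse, condition all entropies on $\Theta$ and write $[x]=[x]_0$. Let
$$N_1=\mathbf H_{12}X_2+\mathbf H_{13}X_3,\qquad N_2=\mathbf H_{21}X_1+\mathbf H_{23}X_3.$$
For $i=1,2$, facts (F1) and (F3) give
$$TR_i+H([N_i])\lesssim H([\mathbf H_{ii}X_i+N_i])\lesssim TM\log P.\tag{19}$$

The channel blocks and their inverses have finite logarithmic moments. Hence (F1) and (F3) also give $H([\mathbf H_{ij}X_j])\gtrsim H([\mathbf H_{jj}X_j])\gtrsim TR_j$ for all $i,j$. In particular,
$$H([N_1],[N_2]\mid X_1,X_2)\gtrsim TR_3.$$

Let $y=\mathbf H_{12}X_2$ and $x=-\mathbf H_{23}^{-1}\mathbf H_{21}X_1$. The vector
$$N_1-\mathbf H_{13}\mathbf H_{23}^{-1}N_2=y+\mathbf H_{13}x$$
is a function of $(X_1,X_2,\Theta)$. By (F1), its quantization has negligible entropy given $[N_1]$ and $[N_2]$. Therefore
$$H([N_1])+H([N_2])\gtrsim TR_3+H([y+\mathbf H_{13}x]).\tag{20}$$

Let $U$ consist of all channel matrices except $\mathbf H_{13}$. Under local CSIT, $\mathbf H_{13}$ is independent of $(x,y,U)$. Apply Lemma 3 with $\mathbf F=-\mathbf H_{11}\mathbf H_{21}^{-1}\mathbf H_{23}$, and then use (F1) and (F3):
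$$H([y+\mathbf H_{13}x])\gtrsim H([\mathbf H_{11}X_1+\mathbf H_{12}X_2])\gtrsim TR_1+H([\mathbf H_{12}X_2])\gtrsim T(R_1+R_2).$$
Combining this with (19) and (20) gives $2d_1+2d_2+d_3\le2M$. The other two inequalities follow by symmetry. ∎
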